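\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\F}{\mathbb{F}}
\providecommand{\E}{\mathbb{E}}
\providecommand{\PD}{\mathcal{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title{Modular Schur numbers without Bohr sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Sanders' coefficient-free bounds for modular Schur numbers. For one equation a correlation inequality of Ginibre replaces local Fourier analysis, and for systems a single induction on the Hales--Jewett theorem suffices.
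\end{abstract}

\maketitle

\section{Introduction}

Schur \cite{Sch16} proved that if $N$ is large in terms of $r$, then every $r$-colouring of $[N]:=\{1,\dots,N\}$ has a monochromatic solution to $x+y=z$. Rado \cite{Rad33} extended this to all integer systems $Ax=0$ satisfying the columns condition over the rationals. Here a matrix with columns $c_1,\dots,c_m$ satisfies the \textbf{columns condition} over a field $\F$ if $[m]$ can be partitioned into blocks $I_1,\dots,I_d$ so that
\begin{equation}\label{eqn.cc}
\sum_{i \in I_j}c_i \in V_{j-1} \text{ for all } j \in [d],
\end{equation}
where $V_j$ is the $\F$-span of the columns indexed by $I_1\cup\dots\cup I_j$, and $V_0=\{0\}$.

In the integers the size of $N$ has to depend on the entries of $A$. Sanders showed that modulo a prime only the number of equations matters.

\begin{theorem}[{\cite[Theorem 1.2]{San26b}}]\label{thm.systems}
Let $p$ be prime and let $A$ be an $n\times m$ matrix satisfying the columns condition over $\Z/p\Z$. If some $r$-colouring of the non-zero residues has no monochromatic solution to $Ax=0$, then $p=O_{n,r}(1)$.
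\end{theorem}

We prove this in \S\ref{sec.systems}. Like Sanders we use the Hales--Jewett theorem, and this is the only result in the paper that is quoted without proof. His argument follows a chain of nested partitions of the index set of a suitably independent tuple, with a different coefficient set at each level. We keep track of just one set of bounded size, and dilate it. The plan is that of the textbook proof of Deuber's theorem \cite{Deu73} in the integers (see \cite{Lea00}), and our contribution here is only to run it uniformly in the field and the coefficients. For Rado's theorem over infinite rings see \cite{BDHL94,BK18}.

The more substantial simplification is for one equation, where Sanders obtained bounds of the shape $\exp((2r)^{O(1)})$. The next two results are \cite[Theorems 1.3 \& 1.4]{San26b} with an explicit exponent.

\begin{theorem}\label{thm.single}
If $n=1$ in Theorem \ref{thm.systems}, then $p\leq\exp(O(r^5\log 2r))$.
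\end{theorem}

\begin{theorem}\label{thm.cyclic}
Let $a,N\in\N$. If some $r$-colouring of the non-zero elements of $\Z/N\Z$ has no monochromatic solution to $ax_1+x_2-x_3=0$, then $N\leq\exp(O(r^5\log 2r))$.
\end{theorem}

As in \cite{San26b}, both come from counting monochromatic solutions to $\phi(x)=y-z$ in a finite Abelian group. We do this in Theorem \ref{thm.core}, which extends \cite[Theorem 3.5]{San26b} from automorphisms $\phi$ to endomorphisms.

Sanders' count is a density increment on regular Bohr sets, a method going back to Bourgain \cite{Bou99}. Each step regularises three nested Bohr sets and applies a localised Parseval bound. Arguments of this type were used for colouring problems by Cwalina and Schoen \cite{CS17} and by Chapman and Prendiville \cite{CP20}. For a fixed integer equation Sanders \cite{San26a} has combined them with the Kelley--Meka method to reach $\exp(r^{2+o(1)})$, with dependence on the coefficients. There is also a short proof of Rado's single equation theorem by Di Nasso and Luperi Baglini \cite{DL25}, but it is qualitative.

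We keep the outline of Sanders' iteration, in which each colour carries a quantity that can only increase, but we replace Bohr sets by weights $\exp(-\sum_\gamma t_\gamma(1-\Re\gamma))$, where $\gamma$ runs over characters. Smooth substitutes for Bohr sets were used by Green \cite[\S4]{Gre05}, following Tao. The benefit of these particular ones is that they are ferromagnetic Gibbs measures, so that they obey Ginibre's inequality \cite{Gin70}: positive definite functions are non-negatively correlated. This inequality has a proof of a few lines, which we include, and it supplies both the monotonicity and the increment. No regularisation, large spectrum or approximate translation invariance is needed.

\subsection*{Notation} We write $\N=\{1,2,\dots\}$ and $\F^*=\F\setminus\{0\}$. Sums and products of sets are taken elementwise. Implied constants are absolute unless a subscript says otherwise.

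\section{Proof of Theorem \ref{thm.systems}}\label{sec.systems}

It costs nothing to work in an arbitrary finite field, as in \cite[Theorem 2.1]{San26b}.

\begin{theorem}\label{thm.ff}
Let $A$ be an $n\times m$ matrix satisfying the columns condition over a finite field $\F$. If some $r$-colouring of $\F^*$ has no monochromatic solution to $Ax=0$, then $|\F|=O_{n,r}(1)$.
\end{theorem}

Given $E\subset\F$ with $0\in E$, the \textbf{$E$-layers} of $t\in\F^d$ are the $d$ sets
\[
t_j+Et_{j+1}+\dots+Et_d \qquad (j\in[d]).
\]
Their union is the variant of Deuber's sets used in \cite{San26b}. We need two facts about them. The first is linear algebra and is proved in \S\ref{sec.cc}.

\begin{proposition}\label{prop.cc}
For $A$ as above there are $d\leq n+1$ and a set $E$ with $0\in E\subset\F$ and $|E|\leq n^2+2$ such that, for every $t\in\F^d$, the system $Ax=0$ has a solution with all entries in the union of the $E$-layers of $t$.
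\end{proposition}

The second is proved in \S\ref{sec.layers}. It allows different layers to have different colours.

\begin{proposition}\label{prop.layers}
For $d,r,s\in\N$ there is $M=M(d,r,s)$ with the following property. If $|\F|>M$, $0\in E\subset\F$ and $|E|\leq s$, then there is $X\subset\F^*$ with $|X|\leq M$ such that for every $r$-colouring of $X$ there is $t\in\F^d$ each of whose $E$-layers is a monochromatic subset of $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.ff}]
Take $d$ and $E$ from Proposition \ref{prop.cc}. If $|\F|>M(r(n+1),r,n^2+2)$, then Proposition \ref{prop.layers} gives a tuple with $r(n+1)$ monochromatic layers in $\F^*$. Some $d$ of them share a colour. Keep the corresponding $d$ coordinates and delete the rest. Since $0\in E$ this can only shrink the chosen layers, and so Proposition \ref{prop.cc} gives a monochromatic solution.
\end{proof}

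\subsection{Finding solutions in layers}\label{sec.cc}

\begin{proof}[Proof of Proposition \ref{prop.cc}]
Choose a partition satisfying (\ref{eqn.cc}) with $d$ minimal. If $V_j=V_{j-1}$ for some $1\leq j<d$ then we could merge $I_j$ and $I_{j+1}$. Hence $V_0\subsetneq\dots\subsetneq V_{d-1}\subset\F^n$, and $d\leq n+1$.

Each sum in (\ref{eqn.cc}) is a linear combination of at most $n$ columns from earlier blocks. So there is $w^{(j)}\in\ker A$ that is $1$ on $I_j$, is $0$ on later blocks, and has at most $n$ non-zero entries on earlier blocks. Let $E$ consist of $0$ and all entries of these vectors, so that $|E|\leq 2+(d-1)n\leq n^2+2$. Then $x:=\sum_j t_jw^{(j)}$ is in $\ker A$, and for $i\in I_j$ the entry $x_i=t_j+\sum_{l>j}w^{(l)}_it_l$ is in the $j$th layer of $t$.
\end{proof}

\subsection{Making the layers monochromatic}\label{sec.layers}

\begin{theorem}[Hales--Jewett theorem \cite{HJ63}]\label{thm.hj}
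For $k,r\in\N$ there is $N=N(k,r)$ such that, whenever $1\leq|D|\leq k$ and $D^N$ is $r$-coloured, there are $z\in D^N$ and $\emptyset\neq W\subset[N]$ for which the points of $D^N$ that are constant on $W$ and agree with $z$ outside $W$ all have the same colour.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop.layers}]
We use induction on $d$, taking $M=1$ and $X=\{1\}$ when $d=1$. Given $M=M(d,r,s)$, put $k:=(sM)^d$, $N:=N(k,r)$ and $M':=k^N+2^NM$. Suppose that $|\F|>M'$, let $X$ be the set provided for $d$, and put
\[
D:=EX+\dots+EX \quad (d \text{ summands}),
\]
so that $|D|\leq k$. Choose $u_1,\dots,u_N\in\F$ in turn so that the set $U$ of their non-empty subset sums omits $0$; this forbids at most $2^{i-1}$ values of $u_i$. Then choose $u_0$ so that $Y:=u_0+Du_1+\dots+Du_N$ omits $0$; this forbids at most $k^N$ values. The set $X':=Y\cup UX$ lies in $\F^*$ and has size at most $M'$. We claim that it works for $d+1$.

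Let $\chi$ be an $r$-colouring of $X'$. Theorem \ref{thm.hj}, applied to the colouring $w\mapsto\chi(u_0+\sum_iw_iu_i)$ of $D^N$, gives a monochromatic set $a+bD\subset Y$ with $b=\sum_{i\in W}u_i\in U$. The inductive hypothesis, applied to the colouring $x\mapsto\chi(bx)$ of $X$, gives a tuple $t$, and $t\in X^d$ because $0\in E$. Now consider $(a,bt_1,\dots,bt_d)$. Its first layer is contained in $a+bD$. Its other layers are those of $t$ multiplied by $b$, and these are $\chi$-monochromatic subsets of $UX$.
\end{proof}

\section{Proofs of Theorems \ref{thm.single} \& \ref{thm.cyclic}}\label{sec.single}

Fix a finite Abelian group $G$ and an endomorphism $\phi$ of $G$. We write $\E$ for the uniform average over $G$, and $\gamma$ always denotes a character of $G$.

Let $\PD$ be the closed cone of real positive definite functions, meaning those of the form $f=\sum_\gamma a_\gamma\Re\gamma$ with all $a_\gamma\geq0$. Such a function is even and satisfies
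\[
f\leq f(0)=\sum_\gamma a_\gamma \quad\text{and}\quad \E f\geq0.
\]
Since $2\Re\gamma\Re\gamma'=\Re(\gamma\gamma')+\Re(\gamma\overline{\gamma'})$, the cone is closed under products. In particular, if $h\in\PD$ then $e^h$ and $e^h-h$ are in $\PD$ by their power series. Also, any $u:G\to\R$ has a Fourier expansion $u=\sum_\gamma\widehat{u}(\gamma)\gamma$, and orthogonality of characters shows that
\begin{equation}\label{eqn.auto}
x\mapsto\E_z u(z)u(z+\phi(x))=\sum_\gamma|\widehat{u}(\gamma)|^2\Re\gamma(\phi(x)) \quad\text{is in }\PD.
\end{equation}

A \textbf{potential} is a function $q=\sum_\gamma t_\gamma(1-\Re\gamma)$ with non-negative integer coefficients $t_\gamma$. Thus $q\geq0$, and $q=h(0)-h$ for some $h\in\PD$, so that $e^{-q}\in\PD$. Sums of potentials are potentials, and so is $q\circ\phi$. Each potential defines a symmetric probability measure on $G$, with expectation
\[
\langle f\rangle_q:=\frac{\E fe^{-q}}{Z(q)} \quad\text{where}\quad Z(q):=\E e^{-q}.
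\]
We write $\Cov_q$ and $\Var_q$ for covariance and variance with respect to this measure. The quantity $Z(q)$ plays the part of the density of a Bohr set.

\begin{lemma}[Size of the weights]\label{lem.size}
Every potential $q=\sum_\gamma t_\gamma(1-\Re\gamma)$ satisfies
\[
\langle q\rangle_q\leq\log\frac{1}{Z(q)}\leq\sum_\gamma\log(1+4t_\gamma).
\]
\end{lemma}
\begin{proof}
The first inequality is Jensen's, since $\langle e^q\rangle_q=1/Z(q)$. For the second, the bound $e^{-s}\geq(1-s/2)^2$ for $s\in[0,2]$ gives
\[
e^{-q}\geq\prod_\gamma\left(\frac{1+\Re\gamma}{2}\right)^{2t_\gamma}=\prod_\gamma\sum_{k=0}^{4t_\gamma}2^{-4t_\gamma}\binom{4t_\gamma}{k}\gamma^{k-2t_\gamma}.
\]
Expand the product and average over $G$. Every character has mean $0$ or $1$, so we get a lower bound by keeping only the middle term of each sum. Its coefficient is the largest of $1+4t_\gamma$ numbers summing to $1$.
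\end{proof}

The next lemma, and the idea of proving it by doubling the variables, are due to Ginibre \cite{Gin70}.

\begin{lemma}[Ginibre's inequality]\label{lem.ginibre}
If $q$ is a potential and $f,g\in\PD$, then $\Cov_q(f,g)\geq0$.
\end{lemma}
\begin{proof}
Write $q=h(0)-h$ with $h\in\PD$. The covariance is a positive multiple of
\[
\E_{x,y}(f(x)-f(y))(g(x)-g(y))e^{h(x)+h(y)}.
\]
Expanding the exponential, and then $f$, $g$ and $h$, we see that it is enough to prove
\begin{equation}\label{eqn.prod}
\E_{x,y}\prod_{i=1}^k(\Re\gamma_i(x)\pm\Re\gamma_i(y))\geq0
\end{equation}
for all characters $\gamma_1,\dots,\gamma_k$ and all choices of signs. If $u,v,w\in G$ are independent and uniform, then so are $x:=u-v$ and $y:=u+v+w$. Fix $w$, pick a square root $\omega_i$ of $\gamma_i(w)$, and put $\zeta_i:=\omega_i\gamma_i$. Then $\gamma_i(x)=\zeta_i(u)\overline{\zeta_i(v)}$ and $\gamma_i(y)=\zeta_i(u)\zeta_i(v)$, so
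\begin{align*}
\Re\gamma_i(x)+\Re\gamma_i(y)&=2\Re\zeta_i(u)\Re\zeta_i(v),\\
\Re\gamma_i(x)-\Re\gamma_i(y)&=2\Im\zeta_i(u)\Im\zeta_i(v).
\end{align*}
The product in (\ref{eqn.prod}) therefore has the form $P_w(u)P_w(v)$ with $P_w$ real, and its average over $u$ and $v$ is a square.
\end{proof}

It follows that enlarging the potential never lowers the mean of a function in $\PD$, and that one well-chosen character raises it by a constant multiple of the variance.

\begin{lemma}[Iteration lemma]\label{lem.iteration}
Let $q$ be a potential and let $f\in\PD$ have $f(0)=1$. Then
\begin{enumerate}[label=(\roman*)]
\item\label{it.mono} $\langle f\rangle_{q+q'}\geq\langle f\rangle_q$ for every potential $q'$;
\item\label{it.inc} $\langle f\rangle_{q+1-\Re\gamma}\geq\langle f\rangle_q+e^{-1}\Var_q(f)$ for some character $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $q'=h(0)-h$ with $h\in\PD$. Since $h\leq h(0)$, Lemma \ref{lem.ginibre} with $g=e^h-h$ and with $g=h$ gives
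\begin{equation}\label{eqn.inc}
\langle f\rangle_{q+q'}-\langle f\rangle_q=\frac{\Cov_q(f,e^h)}{\langle e^h\rangle_q}\geq e^{-h(0)}\Cov_q(f,h)\geq0.
\end{equation}
This proves \ref{it.mono}. Next write $f=\sum_\gamma a_\gamma\Re\gamma$, where the $a_\gamma$ are non-negative and sum to $1$. Then $\Var_q(f)=\sum_\gamma a_\gamma\Cov_q(f,\Re\gamma)$, so some $\gamma$ has $\Cov_q(f,\Re\gamma)\geq\Var_q(f)$. Taking $h=\Re\gamma$ in (\ref{eqn.inc}) proves \ref{it.inc}.
\end{proof}

We shall apply this to a weighted count of the representations of $\phi(x)$ as a difference of two elements of a colour class. The symmetrisation in the next proof is familiar from Gaussian measures on lattices; compare \cite{Ban93}.

\begin{lemma}[Weighted differences]\label{lem.diff}
Let $q$ be a potential and let $A\subset G$ have $\alpha:=\langle1_A\rangle_q>0$. Then there is $f\in\PD$ with $f(0)=1$ such that
\begin{equation}\label{eqn.upper}
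f(x)\leq\frac{\E_z1_A(z)1_A(z+\phi(x))}{\alpha Z(q)} \quad\text{for all }x\in G,
\end{equation}
and
\begin{equation}\label{eqn.lower}
\langle f\rangle_{q'}\geq\alpha\exp(-\langle q\circ\phi\rangle_{q'}) \quad\text{for all potentials }q'.
\end{equation}
\end{lemma}
\begin{proof}
Put $\rho:=Z(q)^{-1/2}e^{-q/2}$ and $g:=1_A\rho$, so that $\E\rho^2=1$ and $\E g^2=\E g\rho=\alpha$. Define
\[
f(x):=\alpha^{-1}\E_zg(z)g(z+\phi(x)).
\]
Then $f(0)=1$, $f\in\PD$ by (\ref{eqn.auto}), and (\ref{eqn.upper}) holds because $q\geq0$.

Fix $q'$, put $\eta:=\langle q\circ\phi\rangle_{q'}$, and let $\langle\cdot\rangle_{q'}$ act in the variable $x$. On real functions consider the bilinear form
\[
B(u,v):=\big\langle\E_zu(z)v(z+\phi(x))\big\rangle_{q'}.
\]
It is symmetric because $q'$ is even. It is positive semi-definite because the product of (\ref{eqn.auto}) with $e^{-q'}$ is in $\PD$, and so has non-negative mean. Moreover $B(g,g)=\alpha\langle f\rangle_{q'}$, and $B(\rho,\rho)\leq\E\rho^2=1$.

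The inequality $(1-\cos\theta)(1-\cos\theta')\geq0$, used for each character in $q$, gives
\[
q(z+w)+q(z-w)\leq2q(z)+2q(w) \quad\text{for all }z,w\in G.
\]
As $q'$ is even, it follows that $\langle q(z+\phi(x))\rangle_{q'}\leq q(z)+\eta$. By Jensen's inequality $\langle\rho(z+\phi(x))\rangle_{q'}\geq e^{-\eta/2}\rho(z)$ for every $z$, and hence $B(g,\rho)\geq e^{-\eta/2}\alpha$. The Cauchy--Schwarz inequality for $B$ now gives
\[
e^{-\eta}\alpha^2\leq B(g,\rho)^2\leq B(g,g)B(\rho,\rho)\leq\alpha\langle f\rangle_{q'}.\qedhere
\]
\end{proof}

These lemmas combine to give the count.

\begin{theorem}\label{thm.core}
Let $\phi$ be an endomorphism of a finite Abelian group $G$. In any $r$-colouring of $G$, some colour class contains at least $\exp(-O(r^5\log2r))|G|^2$ triples $(x,y,z)$ with $\phi(x)=y-z$.
\end{theorem}
\begin{proof}
Let the colour classes be $A_1,\dots,A_r$. Put $L:=34r^3$, and fix a positive integer $K=O(r^5\log2r)$ with
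\begin{equation}\label{eqn.K}
(r+1)L\log\big(1+4L(K+1)^r\big)\leq K.
\end{equation}
This is possible because the left side is $O(r^5\log(2rK))$.

We maintain a potential $q$, initially $0$. Along the way some colours $j$ are assigned a function $f_j$, which is never changed afterwards. At each step choose $j$ with $\langle1_{A_j}\rangle_q\geq1/r$ and proceed as follows, for at most $L$ steps.
\begin{enumerate}[label=(\alph*)]
\item\label{st.new} If $f_j$ has not been assigned, let it be the function that Lemma \ref{lem.diff} gives for $q$ and $A_j$. Then replace $q$ by $q+K(q\circ\phi)$.
\item\label{st.inc} If $f_j$ has been assigned and $\Var_q(f_j)>\langle f_j\rangle_q^2/(4r)$, replace $q$ by $q+1-\Re\gamma$, where $\gamma$ is given by Lemma \ref{lem.iteration}\ref{it.inc} for $f_j$.
\item\label{st.stop} Otherwise, stop.
\end{enumerate}

\emph{The weights stay large.} Case \ref{st.new} occurs at most $r$ times. Hence $q$ only ever involves characters $\gamma\circ\phi^i$, where $0\leq i\leq r$ and $\gamma$ is one of the at most $L$ characters chosen in case \ref{st.inc}, and its coefficients sum to at most $L(K+1)^r$. By Lemma \ref{lem.size} and (\ref{eqn.K}), every potential that arises satisfies
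\begin{equation}\label{eqn.size}
\langle q\rangle_q\leq\log\frac1{Z(q)}\leq K.
\end{equation}

\emph{We reach case \ref{st.stop}.} In case \ref{st.new} the new potential $q'$ is at least $K(q\circ\phi)$ pointwise, so (\ref{eqn.size}) gives $\langle q\circ\phi\rangle_{q'}\leq\langle q'\rangle_{q'}/K\leq1$. Thus $\langle f_j\rangle_{q'}\geq1/(er)$ by (\ref{eqn.lower}). From then on the mean $m_j:=\langle f_j\rangle_q$ never decreases, by Lemma \ref{lem.iteration}\ref{it.mono}, and so $1\leq1/m_j\leq er$. Each occurrence of case \ref{st.inc} for the colour $j$ lowers $1/m_j$ by at least
\[
\frac1{m_j}-\frac1{m_j+m_j^2/(4er)}=\frac1{4er+m_j}\geq\frac1{12r},
\]
so there are at most $12er^2<33r^2$ such occurrences. Cases \ref{st.new} and \ref{st.inc} therefore account for fewer than $r(1+33r^2)\leq L$ steps.

\emph{Case \ref{st.stop} gives the triples.} When we stop we have $\beta:=\langle1_{A_j}\rangle_q\geq1/r$ and $\Var_q(f_j)\leq m_j^2/(4r)\leq\beta m_j^2/4$. By Cauchy--Schwarz,
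\[
\langle1_{A_j}f_j\rangle_q=\beta m_j+\langle1_{A_j}(f_j-m_j)\rangle_q\geq\beta m_j-\sqrt{\beta\Var_q(f_j)}\geq\frac{\beta m_j}2\geq\frac1{2er^2}.
\]
On the other hand, use (\ref{eqn.upper}) together with (\ref{eqn.size}), both for the final potential and for the one that defined $f_j$. This gives
\[
\langle1_{A_j}f_j\rangle_q\leq re^{2K}\,\E_{x,z}1_{A_j}(x)1_{A_j}(z)1_{A_j}(z+\phi(x)).
\]
So $A_j$ contains at least $e^{-2K}|G|^2/(2er^3)$ of the required triples.
\end{proof}

It remains to deduce the two theorems. Suppose that $G\setminus\{0\}$ has an $r$-colouring with no monochromatic solution to $\phi(x)=y-z$. If we give $0$ a colour of its own then $(0,0,0)$ is the only monochromatic solution, so Theorem \ref{thm.core} with $r+1$ colours shows that
\begin{equation}\label{eqn.final}
|G|\leq\exp(O(r^5\log2r)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.single}]
Let $a_1,\dots,a_m$ be the entries of $A$. They are not all zero, as otherwise $(1,\dots,1)$ would be a monochromatic solution. Let $I$ be the first block in (\ref{eqn.cc}) containing an index $k$ with $a_k\neq0$. Then $\sum_{i\in I}a_i=0$. Put $b:=\sum_{i\notin I}a_i$ and $\phi(x):=-a_k^{-1}bx$ on $G=\Z/p\Z$. Given a solution to $\phi(x)=y-z$, the vector with entry $y$ at $k$, entry $z$ on $I\setminus\{k\}$ and entry $x$ elsewhere is sent by $A$ to $a_k(y-z)+bx=0$. So no such solution is monochromatic, and (\ref{eqn.final}) applies.
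\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cyclic}]
Take $G=\Z/N\Z$ and $\phi(x):=ax$. The equation reads $\phi(x_1)=x_3-x_2$, so (\ref{eqn.final}) applies.
\end{proof}

\end{document}
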